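\documentclass[prl,aps,nofootinbib,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\At}{A_{CP}^{\rm tot}}
\newcommand{\Ad}{A_{CP}^{\rm dir}}

\begin{document}

\title{A Lower Bound on $CP$ Violation in $b$-Baryon Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expectation that sizable $CP$ violation (CPV) is hidden in the partial waves of $\Lambda_b\to pK^-$ and $p\pi^-$ rests on calculated strong phases. We show that the size of the hidden CPV can be found without them. The largest $CP$ asymmetry over all spin observables is fixed exactly by the weak phase and two $CP$-even ratios. For ranges of these ratios that cover the measured branching fractions, QCD factorization and perturbative QCD, it exceeds $30\%$ in $\Lambda_b\to pK^-$, with a central value of $41\%$. In the $U$-spin limit, a lower bound follows from rates and polarizations alone. For $\Lambda_b\to pa_1(1260)$, $pK_1(1270)$, we bound the sensitivity of the up-down asymmetry and construct moments that measure the same CPV with fewer events.
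\end{abstract}

\maketitle

\textit{Introduction}\textemdash{}
The observation of $CP$ violation (CPV) in $\Lambda_b\to pK^-\pi^+\pi^-$ \cite{LHCb25} extended tests of the Cabibbo-Kobayashi-Maskawa (CKM) mechanism to baryons. The simplest charmless modes, however, still show no effect \cite{LHCb24}:
\begin{equation}\label{data}
\begin{split}
\Ad(\Lambda_b\to p\pi^-)&=(0.2\pm0.9)\%,\\
\Ad(\Lambda_b\to pK^-)&=(-1.1\pm0.8)\%,
\end{split}
\end{equation}
with errors added in quadrature. The corresponding asymmetry in $B^0\to K^+\pi^-$ is $-8.3\%$ \cite{PDG}. One would like to know whether CPV in these baryon decays is small, or is lost in the sum over spins.

Han \textit{et al.} \cite{Han,Han2} argued for the second answer. In the perturbative QCD (PQCD) approach they found partial-wave CPVs above $10\%$, which either cancel or carry little weight in the rate. A rescattering model gives a similar picture \cite{Duan}, and the subject is reviewed in Ref.~\cite{Review}. The effect in each wave depends on a strong phase, the least controlled part of such calculations. For example, the $P$-wave CPV in $pK^-$ is $-0.21^{+0.39}_{-0.46}$ \cite{Han}.

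It is also known that triple-product asymmetries survive without strong phases \cite{DHP}. Large values for $\Lambda_b\to pK^-$ were obtained in factorization by Bensalem, Datta and London \cite{BDL}, and in PQCD \cite{Han}. Wang, Qin and Yu showed that $T$-even and $T$-odd asymmetries are complementary, varying as the sine and cosine of the same phases \cite{WQY}. The trace distance between $CP$-conjugate states has been proposed as a measure of CPV in meson decays \cite{Tomo}. We build on these ideas to obtain a lower bound, which to our knowledge is new.

We will derive an exact formula for the largest $CP$ asymmetry of a decay, in which the hadronic amplitudes enter through two $CP$-even numbers. One follows mainly from measured branching fractions, and the other is limited by heavy-quark symmetry. The result for $\Lambda_b\to pK^-$ is at least $30\%$ of the full rate. We then show how $U$ spin replaces both inputs by measurements. Finally, we improve the observable proposed in Ref.~\cite{Han} for axial-vector final states.

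%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{Total CP asymmetry of a baryon decay}\textemdash{}
For $h=\pi^-,K^-$, we collect the partial waves of $i\bar u_p(S+P\gamma_5)u_{\Lambda_b}$ in the vectors
\begin{equation}
a=(S,\sqrt\kappa P),\qquad \bar a=(-\bar S,\sqrt\kappa\bar P),
\end{equation}
with $\kappa=[(m_{\Lambda_b}-m_p)^2-m_h^2]/[(m_{\Lambda_b}+m_p)^2-m_h^2]\approx0.51$. Bars denote the conjugate decay, and the minus sign removes the relative $CP$ parity of the two waves. Phase space is absorbed, so that $\Gamma=\|a\|^2$ and $\bar\Gamma=\|\bar a\|^2$. CKM unitarity gives, to all orders in QCD,
\begin{equation}\label{amp}
a=\lambda_u\T+\lambda_c\Pe,\qquad
\bar a=\lambda_u^*\T+\lambda_c^*\Pe,
\end{equation}
where $\lambda_i=V_{ib}V_{iq}^*$ with $q=d,s$. The tree $\T$ and penguin $\Pe$ are complex vectors. We write $\lambda_c/\lambda_u=re^{i\phi}$ with real $r$. The central CKM values \cite{PDG}, used throughout, give $\phi=65.7^\circ$, $r=48.5$ for $q=s$, and $r=-2.59$ for $q=d$.

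A spin observable with outcomes in $[-1,1]$ is a Hermitian matrix $O$ with $\|O\|\le1$. Its $CP$ asymmetry, and the total $CP$ asymmetry of the decay, are
\begin{equation}\label{def}
A_{CP}[O]=\frac{a^\dagger Oa-\bar a^\dagger O\bar a}{\Gamma+\bar\Gamma},\quad
\At=\max_O A_{CP}[O].
\end{equation}
The latter is a rate-weighted trace distance \cite{Helstrom,Tomo}. The choice $O=1$ gives $\Ad$. The three Pauli matrices give the asymmetries of the Lee-Yang parameters \cite{LY},
\begin{equation}\label{LYdef}
\begin{split}
\Delta_\alpha&=\frac{\Gamma\alpha+\bar\Gamma\bar\alpha}{\Gamma+\bar\Gamma},\qquad
\Delta_\beta=\frac{\Gamma\beta+\bar\Gamma\bar\beta}{\Gamma+\bar\Gamma},\\
\Delta_\gamma&=\frac{\Gamma\gamma-\bar\Gamma\bar\gamma}{\Gamma+\bar\Gamma}
=\kappa_SA_{CP}^S-\kappa_PA_{CP}^P .
\end{split}
\end{equation}
Here $A_{CP}^{S,P}$ are the partial-wave CPVs and $\kappa_{S,P}$ are their shares of the $CP$-averaged rate.

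Define the tree weight and the dispersive overlap,
\begin{equation}
w=\frac{2|\lambda_u|^2\|\T\|^2}{\Gamma+\bar\Gamma},\qquad
\xi=\frac{{\rm Re}\,\T^\dagger\Pe}{\|\T\|^2},
\end{equation}
and set $x=r\xi$. Our central result is the identity
\begin{equation}\label{main}
\At=2\sin\phi\,\sqrt{w-w^2(1+2x\cos\phi+x^2)} .
\end{equation}
It holds for any number of amplitudes, and hence also for higher spins and multibody decays. For $\Lambda_b\to ph$ one has, in addition,
\begin{equation}\label{sum}
\Delta_\alpha^2+\Delta_\beta^2+\Delta_\gamma^2=(\At)^2 .
\end{equation}

To prove these relations, let $t=\T/\|\T\|$ and decompose
\begin{equation}\label{dec}
r\Pe=\|\T\|\,(x\,t+y\,e),\qquad y\ge0,\quad\|e\|=1 .
\end{equation}
By the definition of $x$, we may take $t^\dagger e=i\nu$ with real $\nu$, and $|\nu|\le1$ by the Cauchy-Schwarz inequality. Adding the two rates gives
\begin{equation}\label{rate}
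1/w=1+2x\cos\phi+x^2+y^2 .
\end{equation}
In the difference of the two density matrices, $x$ drops out:
\begin{equation}
M\equiv\frac{aa^\dagger-\bar a\bar a^\dagger}{\Gamma+\bar\Gamma}=wy\sin\phi\,K,\quad
K=i(et^\dagger-te^\dagger).
\end{equation}
The Hermitian matrix $K$ has rank at most two, with ${\rm tr}\,K=-2\nu$ and ${\rm tr}\,K^2=2+2\nu^2$. Apart from zeros, its eigenvalues are therefore $1-\nu$ and $-1-\nu$. Their moduli add up to $2$ for every $\nu$. Now $A_{CP}[O]={\rm tr}\,OM$ is maximized by $O={\rm sign}\,M$, and the maximum is the sum of the moduli of the eigenvalues of $M$. Thus
\begin{equation}\label{nu}
\At=2wy\sin\phi,\qquad \Ad=-\nu\At .
\end{equation}
Eliminating $y$ with Eq.~(\ref{rate}) proves Eq.~(\ref{main}). In two dimensions $M=(\Ad+\bm\Delta\cdot\bm\sigma)/2$, whose eigenvalues differ by $|\bm\Delta|$. They also differ by $2wy\sin\phi$, which proves Eq.~(\ref{sum}).

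At fixed $w$ and $\xi$, the strong phases can thus rotate the vector $\bm\Delta$ but cannot shorten it. An equivalent form of Eq.~(\ref{nu}) is
\begin{equation}\label{area}
\At=\frac{4J\,\Sigma}{\Gamma+\bar\Gamma},\quad
\Sigma^2=\|\T\|^2\|\Pe\|^2-({\rm Re}\,\T^\dagger\Pe)^2,
\end{equation}
where $J=|\lambda_u\lambda_c|\sin\phi$ is the Jarlskog invariant, and $\Sigma$ is the area spanned by $\T$ and $\Pe$ as real vectors. With a single amplitude, as in $B\to K\pi$, a nonzero area requires a strong phase, and $\At=|\Ad|$. In a baryon decay it is enough that $\T$ and $\Pe$ have different spin structures.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{CP asymmetries in $\Lambda_b\to pK^-$, $p\pi^-$}\textemdash{}
Suppose that the $pK^-$ amplitudes satisfy
\begin{equation}\label{window}
0.04\le w\le0.10,\qquad -0.06\le\xi\le0.04 .
\end{equation}
Then, with no further condition on any strong phase,
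\begin{equation}\label{bound}
0.30<\At(\Lambda_b\to pK^-)<0.56 .
\end{equation}
Indeed, $x$ lies in $[-2.91,1.94]$, so that $1+2x\cos\phi+x^2$ lies between $0.83$ and $7.08$. The concave function $w-7.08w^2$ takes its minimum at an endpoint, and it exceeds $0.0286$ at both. Also, $w-0.83w^2<0.092$. Inserting these values and $2\sin\phi=1.823$ in Eq.~(\ref{main}) gives Eq.~(\ref{bound}).

Equation~(\ref{window}) is the only hadronic assumption behind the bound, and we now give the evidence for it. By definition,
\begin{equation}\label{wK}
w_{pK}=\left|\frac{V_{us}}{V_{ud}}\right|^2\zeta^2\,w_{p\pi}\,R,\qquad
\zeta=\frac{\|\T_{pK}\|}{\|\T_{p\pi}\|},
\end{equation}
where $|V_{us}/V_{ud}|^2=0.0533$ and $R={\cal B}(p\pi^-)/{\cal B}(pK^-)=0.86\pm0.08\pm0.05$ \cite{LHCb12}. The normalization of the baryon form factors cancels in $\zeta$. Factorization gives $\zeta^2=f_K^2/f_\pi^2=1.42$. The PQCD amplitudes quoted below give $\zeta^2=1.66$ and, for the tree-dominated mode, $w_{p\pi}=0.89$. The range of $w$ in Eq.~(\ref{window}) allows $1.4\le\zeta^2\le1.7$, $0.8\le w_{p\pi}\le1$ and a two-standard-deviation shift of $R$, all at once.

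The overlap $\xi$ is small because of a helicity selection rule. In QCD factorization \cite{BBNS}, omitting electroweak penguins,
\begin{equation}
\begin{split}
\T&\propto(a_1+a_4^u)\,n_++r_\chi a_6^u\,n_-,\\
\Pe&\propto a_4^c\,n_++r_\chi a_6^c\,n_- .
\end{split}
\end{equation}
The chirally enhanced penguin $r_\chi a_6$ enters the two partial waves with opposite signs \cite{BDL,HG}. Neglecting $m_h^2$, one has $\sqrt\kappa\,(m_{\Lambda_b}+m_p)=m_{\Lambda_b}-m_p$. The unit vectors are then $n_\pm\propto(f_1,\pm g_1)$, with the $\Lambda_b\to p$ form factors taken at $q^2=0$. To first order in the penguin coefficients,
\begin{equation}\label{xi}
\xi={\rm Re}\,\frac{a_4^c+\epsilon\,r_\chi a_6^c}{a_1},\qquad
\epsilon=\frac{f_1^2-g_1^2}{f_1^2+g_1^2}.
\end{equation}
Heavy-quark symmetry gives $f_1=g_1$ \cite{MRR}. The vectors $n_\pm$ are then the two proton helicity states, and the larger penguin drops out of $\xi$.

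The two-loop coefficients \cite{BHL,BBHL} give $\xi\approx-0.03$. Since $|a_4^c/a_1|\approx0.033$, this term stays inside Eq.~(\ref{window}) whatever its phase. For $|r_\chi a_6^c|\lesssim0.1$, moving $\xi$ from $-0.03$ to $-0.06$ would take $\epsilon\gtrsim0.3$, or $f_1/g_1\gtrsim1.36$.

The PQCD result provides a check that includes nonfactorizable and $W$-exchange diagrams. It is given as $a=\lambda_u\T'+\lambda_t\Pe'$, so that $\T=\T'-\Pe'$ and $\Pe=-\Pe'$. In our basis and in units of $10^{-9}$, Table~I of Ref.~\cite{Han} reads
\begin{equation}\label{pqcd}
\begin{split}
\T'_{p\pi}&=(615.6-67.5i,\ 626.2-158.6i),\\
\Pe'_{p\pi}&=(52.7-27.5i,\ 2.0+7.3i),\\
\T'_{pK}&=(787.3-111.6i,\ 813.9-186.6i),\\
\Pe'_{pK}&=(74.2-20.0i,\ -5.3-1.3i).
\end{split}
\end{equation}
This gives $\xi=-0.041$ and $w=0.093$ for $pK^-$, again inside Eq.~(\ref{window}).

For central values we use the measured $R$ and $w_{p\pi}=0.89$ in Eq.~(\ref{wK}). The factorization inputs $(\zeta^2,\xi)=(1.42,-0.03)$ give $w=0.058$ and
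\begin{equation}
\At(\Lambda_b\to pK^-)\approx0.41 .
\end{equation}
The PQCD inputs $(1.66,-0.041)$ give $0.42$. At $w=0.058$, lowering $\At$ to the $8.3\%$ of $B^0\to K^+\pi^-$ would need $\xi\approx-0.09$ or $+0.07$.

For the pion mode, Eq.~(\ref{area}) gives exactly
\begin{equation}
\At(p\pi^-)=\frac{\Sigma_{p\pi}}{\Sigma_{pK}}\,\frac{\At(pK^-)}{R}.
\end{equation}
The ratio $\Sigma_{pK}/\Sigma_{p\pi}$ is about $1.42$ in factorization and $1.66$ from Eq.~(\ref{pqcd}), leading to $0.34$ and $0.29$. If this ratio is at most $1.7$ and $R\le1.05$, Eq.~(\ref{bound}) implies $\At(p\pi^-)>0.16$.

The selection rule also shows where the CPV resides. If $\T$ has a single helicity, the amplitude of the other helicity has only one weak phase, and its rate is $CP$ symmetric. Then $|\Delta_\alpha|=|\Ad|$, and Eq.~(\ref{sum}) becomes
\begin{equation}\label{circle}
\Delta_\beta^2+\Delta_\gamma^2=(\At)^2-(\Ad)^2 .
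\end{equation}
By Eq.~(\ref{data}), the last term is negligible. The opposite-sign partial-wave CPVs of Ref.~\cite{Han} make up the coordinate $\Delta_\gamma$ on this circle. The phase of the opposite-helicity penguin sets the position on the circle, while Eq.~(\ref{main}) sets its radius. The PQCD value $A_{CP}^\beta(pK^-)=-0.44$ \cite{Han} is one instance of Eq.~(\ref{bound}).

As an illustration, we add strong phases that are absent from Eq.~(\ref{pqcd}), namely those of the vertex corrections and quark loops. Such terms are known to matter in PQCD for $B\to K\pi$ \cite{LMS}. At leading power their hard kernels do not depend on the spectator quarks. Through two loops, the form-factor terms have ${\rm Im}\,a_1=0.038$, ${\rm Im}\,a_4^u=-0.0174$ and ${\rm Im}\,a_4^c=-0.0083$ \cite{BHL,BBHL}. We therefore shift
\begin{equation}\label{shift}
\begin{split}
\delta\T'&=i{\cal N}\,{\rm Im}(a_1+a_4^u-a_4^c)\,(1,1),\\
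\delta\Pe'&=-i{\cal N}\,{\rm Im}\,a_4^c\,(1,1).
\end{split}
\end{equation}
We estimate ${\cal N}$ as ${\rm Re}(S+\sqrt\kappa P)/(2a_1)$ for the emission diagram $T$ of Ref.~\cite{Han}, with $a_1=1.06$. This gives $657$ for $p\pi^-$ and $803$ for $pK^-$.

\begin{table}[tb]
\caption{CPVs from Eq.~(\ref{pqcd}) before and after the shift in Eq.~(\ref{shift}). With our CKM inputs, the unshifted direct and partial-wave CPVs reproduce those of Ref.~\cite{Han} within $0.02$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 & $\Ad$ & $A_{CP}^S$ & $A_{CP}^P$ & $\At$\\ \hline
$p\pi^-$ & $0.048$ & $0.15$ & $-0.06$ & $0.24$\\
$p\pi^-$, shifted & $0.016$ & $0.13$ & $-0.09$ & $0.23$\\
$pK^-$ & $-0.064$ & $-0.05$ & $-0.19$ & $0.46$\\
$pK^-$, shifted & $-0.003$ & $-0.03$ & $0.30$ & $0.47$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} shows that the shift brings both direct CPVs close to Eq.~(\ref{data}) and reverses the $P$-wave CPV in $pK^-$. The total asymmetries change by no more than $0.01$. They differ from our central values because Eq.~(\ref{pqcd}) corresponds to $R\approx1.2$. This exercise is an estimate and not a complete higher-order calculation. It omits the loop phase of $a_6$, and the error of ${\rm Im}\,a_4^c$ alone moves the two direct CPVs by about $0.02$ and $0.04$. The bound in Eq.~(\ref{bound}) does not rely on it.

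%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{CP asymmetries in $U$-spin pairs}\textemdash{}
The inputs in Eq.~(\ref{window}) can be replaced by data. In the $U$-spin limit, two decays related by $d\leftrightarrow s$ share the same $\T$ and $\Pe$ \cite{Gronau}. Examples are $\Lambda_b\to pK^-$ with $\Xi_b^0\to\Sigma^+\pi^-$, and $\Lambda_b\to p\pi^-$ with $\Xi_b^0\to\Sigma^+K^-$. The known sum rules \cite{Gronau,HHL,Geng} equate $CP$-odd quantities to one another, so they are satisfied when all of them vanish. We find that $U$ spin also fixes the magnitude.

Let $a_s$ and $a_d$ be the two particle amplitudes, and define $\Theta\in[0,\pi/2]$ by $\cos\Theta=|a_s^\dagger a_d|/\sqrt{\Gamma_s\Gamma_d}$. For either member $q$ of the pair,
\begin{equation}\label{uspin}
\sqrt{(\At)^2-(\Ad)^2}=c\,\frac{2\sqrt{\Gamma_s\Gamma_d}}{\Gamma_q+\bar\Gamma_q}\,\sin\Theta,
\end{equation}
where $c=\sin2\theta_{12}\sin\delta=0.40$ in the standard CKM parametrization.

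For the proof, consider the Gram determinant $G(u,v)=\|u\|^2\|v\|^2-|u^\dagger v|^2$. Equation~(\ref{dec}) gives $G(\T,\Pe)=\Sigma^2(1-\nu^2)$. By Eqs.~(\ref{nu}) and (\ref{area}), the left side of Eq.~(\ref{uspin}) is therefore $4J\sqrt{G(\T,\Pe)}/(\Gamma_q+\bar\Gamma_q)$. A linear change of the two vectors multiplies $G$ by the squared modulus of its determinant, so
\begin{equation}
\begin{split}
G(a_s,a_d)&=|\lambda_u^s\lambda_c^d-\lambda_u^d\lambda_c^s|^2\,G(\T,\Pe)\\
&=|V_{ub}V_{cb}V_{tb}|^2\,G(\T,\Pe).
\end{split}
\end{equation}
The second line uses the unitarity relation $|V_{ud}V_{cs}-V_{us}V_{cd}|=|V_{tb}|$. Since $G(a_s,a_d)=\Gamma_s\Gamma_d\sin^2\Theta$ and $2J=c\,|V_{ub}V_{cb}V_{tb}|$, Eq.~(\ref{uspin}) follows.

The angle $\Theta$ can be bounded without measuring a phase. Let $\pi_i^s$ and $\pi_i^d$ be the probabilities of a complete set of orthogonal outcomes, such as helicities or matched Dalitz bins. Applying the Cauchy-Schwarz inequality to each outcome gives $\cos\Theta\le\sum_i\sqrt{\pi_i^s\pi_i^d}$. For the helicity probabilities $(1\pm\alpha)/2$, this reads
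\begin{equation}\label{theta}
\Theta\ge\tfrac12\,|\arccos\alpha_s-\arccos\alpha_d| .
\end{equation}
Any difference between the polarizations of exact $U$-spin partners thus forces CPV. For instance, equal rates with $\alpha_s\ge0$ and $\alpha_d\le-0.9$ imply $\At>0.21$. If symmetry breaking turns the partner amplitude through an angle of at most $\eta$, the triangle inequality lowers the right side of Eq.~(\ref{theta}) by at most $\eta$. A change in its norm rescales Eq.~(\ref{uspin}) by the same factor.

Measuring $\alpha$ takes either a polarized parent or a spin analysis of the daughter. Measuring $\Delta_\beta$ or $\Delta_\gamma$ takes both, since summing over either spin removes the interference of the two helicities. This restriction applies equally to $\At$ and to the partial-wave CPVs. It is met by $\Xi_b^0\to\Sigma^+(\to p\pi^0)K^-$ at the $Z$ pole.

Let the parent have polarization $P_b\bm s$, and let the unit vectors $\bm n$ and $\bm k$ be the $\Sigma^+$ and proton directions in their parents' rest frames. The Lee-Yang distribution \cite{LY} contains $\alpha_\Sigma P_b(\beta u_\beta+\gamma u_\gamma)$, with $u_\beta=\bm k\cdot(\bm s\times\bm n)$ and $u_\gamma=\bm k\cdot[\bm n\times(\bm s\times\bm n)]$. Each of these functions has mean square $2/9$ and is orthogonal to all other terms. With $N$ decays, their moments therefore determine $\Delta_\beta$ and $\Delta_\gamma$ with variance at most $9/(2\alpha_\Sigma^2P_b^2N)$. For $|\alpha_\Sigma|=0.98$ and an assumed $|P_b|=0.45$, a radius of $0.30$ in Eq.~(\ref{circle}) is five times the statistical error at $N\approx6500$.

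%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{CP violations in $\Lambda_b\to pA$}\textemdash{}
For the unpolarized baryons at LHCb, Ref.~\cite{Han} proposed the $CP$ asymmetry $A_{CP}^{UD}$ of the up-down asymmetry in $\Lambda_b\to pA(\to h_1h_2h_3)$, with $A=a_1(1260)$, $K_1(1270)$. We show that the same CPV is better measured through the spin alignment of $A$. As in that work, we treat a single $1^+$ resonance and consider statistical errors only.

The spin density matrix of $A$ is diagonal, with helicity probabilities $f_0$ and $f_\pm$. Its decay amplitude is proportional to $\bm\epsilon_\lambda\cdot\bm j$, where the complex unit vector $\bm j$ lies in the decay plane and depends on the Dalitz point \cite{BJ,GGPR}. Up to a phase, $\bm j=\sqrt{m_1}\,\bm e_1+i\sqrt{m_2}\,\bm e_2$, with real orthonormal $\bm e_{1,2}$ and $m_1+m_2=1$.

Let $\bm n$ now be the flight direction of $A$, and $\theta$ its angle to the normal of the plane. Helicity zero has weight $Q=|\bm n\cdot\bm j|^2=m_1n_1^2+m_2n_2^2$. Helicities $\pm1$ have weights $(1-Q\pm\omega\cos\theta)/2$, where the analyzing power $\omega$ obeys $\omega^2=4m_1m_2\le1$. Relative to an isotropic distribution, the density of $\bm n$ is
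\begin{equation}\label{W}
W=1+\tau\,(3Q-1)+\tfrac32(f_+-f_-)\,\omega\cos\theta,
\end{equation}
with $\tau=1-3f_T/2$ and $f_T=f_++f_-$. Denote the Dalitz average of $\omega^2$ by $H$. For any rule that orients the normal,
\begin{equation}\label{UD}
|A_{UD}|=\tfrac34\,|(f_+-f_-)\langle\omega\rangle|\le\tfrac34f_T\sqrt H .
\end{equation}

Table~II of Ref.~\cite{Han} gives $f_T=\kappa_{S^T}+\kappa_{P_2}=0.14$, $0.16$ and $0.18$ for $a_1$ and for $K_1$ with mixing angles $30^\circ$ and $60^\circ$. Even at $H=1$, Eq.~(\ref{UD}) limits $|A_{UD}|$ to $0.105$, $0.12$ and $0.135$. The projections there use $0.09$, $0.19$ and $0.24$. The first value needs a nearly perfect analyzer, and the other two exceed the limit.\footnote{If the tabulated weights are read as $CP$ averages, the two $K_1$ limits become $0.15$ and $0.18$, still below the quoted central values.}

When one transverse helicity dominates, $A_{CP}^{UD}$ reduces to
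\begin{equation}
A_{CP}^{f}=\frac{f_T-\bar f_T}{f_T+\bar f_T}=\frac{A_{CP}^T-\Ad}{1-A_{CP}^T\Ad},
\end{equation}
where $A_{CP}^T$ is the asymmetry of the transverse rate. The partial-wave results of Ref.~\cite{Han} give $A_{CP}^f=-0.22$, $0.25$ and $0.40$, close to its $A_{CP}^{UD}=-0.24$, $0.26$ and $0.40$. The effect can therefore be read from the second term of Eq.~(\ref{W}), which does not vanish with $\omega$. Even angular moments have been considered before as probes of CPV \cite{Durieux,ZG,WQY2}. What we add is a guarantee on their sensitivity.

Both of the following event weights have mean $f_T$:
\begin{equation}\label{est}
F_1=5\cos^2\theta-1,\qquad
F_2=\frac23\left[1-\frac{5(3Q-1)}{4-3H}\right].
\end{equation}
The first needs no model of the $A$ decay, while the second needs $\bm j$. Their variances are
\begin{equation}\label{var}
\begin{split}
v_1&=\tfrac87+\tfrac{16}{7}f_T-f_T^2,\\
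v_2&=\frac49\left[\frac5{4-3H}+\frac{10\tau(8-9H)}{7(4-3H)^2}-\tau^2\right].
\end{split}
\end{equation}

To see this, note that the isotropic averages of $Q$, $Q^2$ and $Q^3$ are $1/3$, $(3-\omega^2)/15$ and $(5-3\omega^2)/35$. The first three moments of $3Q-1$ are then $0$, $(4-3\omega^2)/5$ and $(16-18\omega^2)/35$. The last term of Eq.~(\ref{W}) is odd in $\bm n$ and does not contribute. Averaging with $W$ and over the Dalitz plot gives
\begin{equation}
\begin{split}
\langle3Q-1\rangle&=\tau(4-3H)/5,\\
\langle(3Q-1)^2\rangle&=(4-3H)/5+\tau(16-18H)/35,
\end{split}
\end{equation}
which yields the mean and variance of $F_2$. Averaging about the normal replaces $Q$ by $\frac12\sin^2\theta$ for every $\bm j$. This is its value at $\omega^2=1$, so the results for $F_1$ follow on setting $H=1$.

The relative variance per event of $A_{UD}$ is $A_{UD}^{-2}-1$. Writing it as $v_{UD}/f_T^2$, Eq.~(\ref{UD}) gives $v_{UD}\ge16/(9H)-f_T^2$. For $f_T\le5/18$, which covers all three cases and their conjugates, Eq.~(\ref{var}) gives $v_1\le16/9-f_T^2$. Hence
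\begin{equation}\label{gain}
v_1\le H\,v_{UD}.
\end{equation}
For the same relative precision, $F_1$ needs at most a fraction $H$ of the events that the up-down asymmetry needs, whatever the decay dynamics of $A$.

\begin{table}[tb]
\caption{Statistical errors $\sqrt{v/N}/f_T$ of the $CP$ asymmetry, evaluated at zero asymmetry, for the yields projected through LHCb Run~4 in Ref.~\cite{Han}. The up-down entries are the best allowed by Eq.~(\ref{UD}). The value $H=0.1$ is illustrative.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $pa_1$ & $pK_1\ (30^\circ)$\\ \hline
$N$ & $48\,000$ & $60\,000$\\
Signal $A_{CP}^f$ & $-0.22$ & $0.25$\\ \hline
Up-down, $H=1$ & $0.043$ & $0.034$\\
Up-down, $H=0.1$ & $0.14$ & $0.11$\\
$F_1$, any $H$ & $0.039$ & $0.031$\\
$F_2$, $H=0.1$ & $0.025$ & $0.020$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab2} shows the resulting errors. At $H=0.1$, the weights $F_1$ and $F_2$ reduce the required sample by factors of about $12$ and $30$. A small analyzing power is plausible: in $B^+\to K^+\pi^-\pi^+\gamma$, where the hadrons are expected to be almost fully polarized, the up-down asymmetry in the $K_1(1270)$ region is only about $7\%$ \cite{LHCb14}. If the PQCD central values hold, $F_1$ exceeds five standard deviations in both modes for any $H$. Other partial waves would change the interpretation of $\langle F_1\rangle$, but a difference between the conjugate decays would still signal CPV.

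%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\textit{Conclusion}\textemdash{}
We have shown that the total $CP$ asymmetry of a $b$-baryon decay is determined exactly by the CKM parameters, the tree weight and the dispersive tree-penguin overlap. For the ranges in Eq.~(\ref{window}), it exceeds $30\%$ in $\Lambda_b\to pK^-$, more than three times its value in $B^0\to K^+\pi^-$. It is large because the dominant penguin and the tree produce protons of opposite helicity, and for the same reason their interference is absent from the rate. The partial-wave CPVs are a phase-dependent projection of this effect.

The identities are exact, while the numerical bound is conditional on Eq.~(\ref{window}). Polarization measurements in $U$-spin pairs can supply an independent bound through Eqs.~(\ref{uspin}) and (\ref{theta}). Observing the full effect requires both baryon spins, for which polarized $\Xi_b$ decays are suited. With unpolarized baryons, the moments in Eq.~(\ref{est}) offer a more sensitive search in $\Lambda_b\to pa_1$, $pK_1$ than the up-down asymmetry.

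\end{document}
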